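\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\mas}{{\mathrm{mas}}}

\title{Maximum induced acyclic subgraphs of random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We show that, for $n^{-1/2+\varepsilon}\leq p\leq 1/2$, the number of vertices in a largest induced acyclic subgraph of the random digraph $D(n,p)$ a.a.s. takes one of 2 consecutive values. These values are given by the first moment, and this description fails for $1/n\ll p\ll(n\ln n)^{-1/2}$. We also find the second-order term in the whole range $1/n\ll p\ll 1$: the maximum equals $2\log_{1/(1-p)}((e+o(1))np)$. The earlier bounds left a gap of order at least $1/p$.

\vspace{1cm}

\section{Introduction}

For constant $p$, the independence number of the binomial random graph $G(n,p)$ a.a.s. (with probability tending to 1) takes one of 2 consecutive values~\cite{BE,Matula}. Bohman and Hofstad~\cite{BH} extended this to $p>n^{-2/3+\varepsilon}$. In a digraph, the role of independent sets is played by {\it acyclic sets}, that is, sets of vertices that induce no directed cycle. Let $\mas(D)$ be the maximum size of an acyclic set of $D$, so that $|V(D)|-\mas(D)$ is the minimum size of a feedback vertex set. How precisely is $\mas(D)$ determined when $D$ is random?\\

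There are two standard models of a random digraph on $\{1,\ldots,n\}$. In the {\it oriented} model, every pair $\{u,v\}$ independently carries the arc $u\to v$ with probability $p$, the arc $v\to u$ with probability $p$, and no arc otherwise. In the {\it binomial} model, each of the $n(n-1)$ arcs appears independently with probability $p$, and two opposite arcs form a cycle. We write $D(n,p)$ for either model and always assume that $0<p\leq 1/2$.

The study of $\mas(D(n,p))$ goes back to Subramanian~\cite{Sub}, whose conjecture on its first-order asymptotics was confirmed in~\cite{SS}.

\begin{theorem}[Spencer J., Subramanian C.R., 2008]
If $np\to\infty$, then a.a.s.
$$
 (1-o(1))\frac{2\ln (np)}{\ln[1/(1-p)]}\leq\mas(D(n,p))\leq\frac{2(\ln (np)+3e)}{\ln[1/(1-p)]}.
$$
\end{theorem}

The best bounds that we know of are in~\cite{DS}, where the upper bound is slightly improved and the following lower bound is obtained.

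\begin{theorem}[Dutta K., Subramanian C.R., 2010]
Let $\varepsilon>0$. There is a constant $W$ such that, in the oriented model, a.a.s. $\mas(D(n,p))\geq\lfloor 2\log_{1/(1-p)}(np)-x\rfloor$, where $x=W$ if $p\geq n^{-1/3+\varepsilon}$, and $x=W/\ln[1/(1-p)]$ if $p\geq n^{-1/2}\ln^2 n$.
\end{theorem}

The gap between these upper and lower bounds has order $1/p$. Thus they give neither 2-point concentration for a general constant $p$ nor the second-order term for $p\to 0$. We settle both problems, in both models.

Set $w=p/(1-p)$ in the oriented model and $w=p$ in the binomial model. Let $\rho=\rho(w)$ be the smallest positive zero of the deformed exponential function
$$
 \varphi(z)=\sum_{j=0}^{\infty}\frac{(-z)^j}{j!}(1-w)^{{j\choose 2}}
$$
(here and below, $0^0=1$).

\begin{theorem}
Let $p$ be constant and $f(n)=2\log_{1/(1-p)}(n/\rho)+1$. Then, for every $\delta>0$, a.a.s.
$$
 \lfloor f(n)-\delta\rfloor\leq\mas(D(n,p))\leq\lfloor f(n)+\delta\rfloor.
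$$
\label{th_const}
\end{theorem}

The concentration persists for much smaller $p$. Let $X_k$ be the number of acyclic $k$-sets in $D(n,p)$, and let $k_0$ be the largest $k$ such that ${\sf E}X_k\geq\ln n$. An exact formula for ${\sf E}X_k$ is given by~(\ref{expectation}) and~(\ref{gf}) below.

\begin{theorem}
Let $\varepsilon>0$ and $n^{-1/2+\varepsilon}\leq p\leq 1/2$. Then a.a.s. $\mas(D(n,p))\in\{k_0,k_0+1\}$.
\label{th_two}
\end{theorem}

Theorems~\ref{th_const} and~\ref{th_two} are proved in Section~\ref{dense}.\\

In Section~\ref{sparse}, we determine the second-order term for all smaller $p$ as well, and show that the exponent $1/2$ in Theorem~\ref{th_two} is optimal.

\begin{theorem}
Let $p\to 0$ and $np\to\infty$. Then a.a.s.
$$
 \mas(D(n,p))=\frac{2(\ln (np)+1+o(1))}{\ln[1/(1-p)]}.
$$
If, in addition, $np^2\ln n\to 0$, then a.a.s. $k_0-\mas(D(n,p))\geq\frac{1}{300\,np^2\ln (np)}\to\infty$.
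\label{th_sparse}
\end{theorem}

The lower bounds use the second moment method, and the difficulty lies in pairs of sets that almost coincide. Whether a new vertex can be added to an acyclic set depends on which pairs of old vertices are joined by directed paths. We prove that, in a random digraph conditioned to be acyclic, almost all pairs are so joined, even after any small set of vertices is deleted (Claim~\ref{cl_reach}).

Several ideas are borrowed. Bohman and Hofstad~\cite{BH} (for independent sets) and Hofstad~\cite{Hofstad} (for induced trees) count sets with restrictions on the outside vertices; the second part of Theorem~\ref{th_sparse} follows their use of maximal sets. Combining a rough second moment bound with a concentration inequality is due to Frieze~\cite{Frieze}. The encoding in Section~\ref{encoding} is a directed analogue of the depth-first search correspondence of Gessel and Wang~\cite{GW}, and Claim~\ref{cl_halving} is close to the bipartite Dilworth theorem of Fox~\cite{Fox}.\\

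{\it Remark 1}. For the random tournament, $w=\rho=1$, and we recover the familiar value $f(n)=2\log_2n+1$. For the uniformly random digraph, $w=1/2$ and $\rho=1.488\ldots$, so that $f(n)=2\log_2 n-0.14\ldots$\\

{\it Remark 2}. Theorem~\ref{th_sparse} does not exclude 2-point concentration around a value other than $k_0$ for $p$ below $n^{-1/2}$. We leave this question open.

\section{Acyclic sets of a given size}

Set
$$
 d=np,\quad q=1-p,\quad y=1-w,\quad \lambda=\ln(1/q).
$$
We always have $d\to\infty$, and both $w$ and $\lambda$ lie in $[p,2p]$. We use only the following properties, which the two models share. Different pairs of vertices are independent. A given arc is absent with probability $q$, and, conditionally on this, the opposite arc is present with probability $w$.

Let $A_k$ be the probability that a given $k$-set is acyclic, and define $a_k$ by $A_k=k!\,q^{{k\choose 2}}a_k$. Then
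\begin{equation}
 {\sf E}X_k=n(n-1)\cdots(n-k+1)\,q^{{k\choose 2}}a_k.
\label{expectation}
\end{equation}

\subsection{Encoding by forests}
\label{encoding}

Given an acyclic digraph on a $k$-set $K$, put all its sources on a stack. Then repeatedly remove the top vertex of the stack, delete it from the digraph, and push the vertices that have just become sources. Vertices that are pushed at the same time are arranged by their labels. Let $x_1,\ldots,x_k$ be the order of deletion. It is a topological order: all arcs go forward.

The {\it parent} of a vertex is its last in-neighbour in this order. The parents define a rooted forest $F$ on $K$ whose roots are the sources. The order $x_1,\ldots,x_k$ is the depth-first order of $F$, so it is determined by $F$. For $i<j$, call the pair $(x_i,x_j)$ {\it free} if $x_i$ precedes the parent of $x_j$. Call it {\it blocked} if $x_i$ comes after the parent of $x_j$, or if $x_j$ is a root.

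A digraph on $K$ is acyclic with forest $F$ if and only if it has no backward arcs in the order of $F$, contains all arcs from parents to children, and has no arcs on blocked pairs. Indeed, these conditions are necessary, and, under them, induction on the steps shows that every non-root vertex is pushed exactly when its parent in $F$ is deleted. Let $\xi_0$ be the number of roots, $\xi_i$ the number of children of $x_i$, and $b(F)$ the number of blocked pairs. Then
\begin{equation}
 {\sf P}(K\text{ is acyclic with forest }F)=q^{{k\choose 2}}w^{k-\xi_0}y^{b(F)},
\label{forest}
\end{equation}
and, conditionally on this event, the free pairs are arcs independently with probability $w$.

A forest is determined by listing the set of roots, the set of children of $x_1$, the set of children of $x_2$, and so on. Hence at most $k!/(\xi_0!\cdots\xi_k!)$ forests have a given sequence $\xi=(\xi_0,\ldots,\xi_k)$. Let $\eta=(\eta_0,\ldots,\eta_k)$ consist of independent Poisson variables, where $\eta_0$ has mean $1/w$ and the others have mean 1. For every set $\mathcal{B}$ of sequences, we obtain
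\begin{equation}
 \sum_{F:\,\xi\in\mathcal{B}}w^{k-\xi_0}\leq k!\sum_{\xi\in\mathcal{B}}\frac{w^{k-\xi_0}}{\xi_0!\cdots\xi_k!}=k!\,(ew)^ke^{1/w}\,{\sf P}(\eta\in\mathcal{B}).
\label{poisson}
\end{equation}

\subsection{Computing the expectation}

The identity~(\ref{gf}) below is classical~\cite{Robinson,Stanley}, and much finer asymptotics of $\rho$ can be found in~\cite{Dovgal}. We give short proofs of the facts that we need.

\begin{claim}
We have $a_{k+1}\leq a_k$ and $\rho^{-k}\leq a_k\leq(ew)^ke^{1/w}$. For fixed $w$, $a_k^{1/k}\to1/\rho$. Moreover, $0\leq\ln(ew\rho)\leq 1$ and $\ln(ew\rho)=O(w^{1/3})$.
\label{cl_a}
\end{claim}

{\it Proof.} The upper bound on $a_k$ follows from~(\ref{forest}) and~(\ref{poisson}). By considering the first $j$ vertices of a topological order, we get $A_{k+j}\leq{k+j\choose j}A_kA_jq^{kj}$, that is, $a_{k+j}\leq a_ka_j$. Since $a_1=1$, this gives $a_{k+1}\leq a_k$. By Fekete's lemma, $a_k^{1/k}$ converges to $\alpha:=\inf_k a_k^{1/k}$, and $\alpha\leq ew$.

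Split $tj$ vertices into $t$ ordered layers of size $j$. Require that all arcs go from earlier layers to later ones, and that every vertex outside the first layer has an in-neighbour in the preceding layer. Such a digraph is acyclic and determines its layers. Therefore,
$$
 a_{tj}\geq (j!)^{-t}y^{t{j\choose 2}}(1-y^j)^{(t-1)j},\qquad\text{and so}\qquad \alpha\geq (j!)^{-1/j}y^{(j-1)/2}(1-y^j).
$$
The choice $j=1$ gives $\alpha\geq w$, and $j=\lceil w^{-1/2}\rceil$ gives $\alpha\geq ew(1-O(w^{1/3}))$.

It remains to show that $\alpha=1/\rho$. A nonempty acyclic digraph has a source. Inclusion--exclusion over sets of sources gives $\sum_{j=0}^k(-1)^j{k\choose j}(qy)^{{j\choose 2}}q^{j(k-j)}A_{k-j}=0$ for $k\geq 1$. Equivalently,
\begin{equation}
 \sum_{k=0}^{\infty}a_kz^k=\frac{1}{\varphi(z)}.
\label{gf}
\end{equation}
This series has non-negative coefficients and radius of convergence $1/\alpha$, while $\varphi$ is entire. By Pringsheim's theorem, $1/\alpha$ is the smallest positive zero of $\varphi$.$\quad\Box$\\

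Call $k=k(n)$ {\it admissible} if $k=\frac{2}{\lambda}(\ln d+O(1))$. For such $k$,
$$
 q^k=\Theta(d^{-2}),\quad kw=\Theta(\ln d),\quad k/n=\Theta(d^{-1}\ln d),\quad k=\Omega(\ln n).
$$
By~(\ref{expectation}) and Claim~\ref{cl_a}, $\ln{\sf E}X_k=k(\ln d-\lambda k/2+O(1))$ for $1/w\leq k\leq n$. Hence $k_0$ is admissible. For admissible $k$, the same two statements give
\begin{equation}
 \ln{\sf E}X_k=k\left(\ln(n/\rho)-\lambda(k-1)/2+o(1)\right)\quad\text{if $p$ is constant},
\label{exp_const}
\end{equation}
\begin{equation}
 \ln{\sf E}X_k=k\left(\ln d+1-\lambda k/2+o(1)\right)\quad\text{if }p\to 0.
\label{exp_sparse}
\end{equation}

From now on, $k$ is admissible, $K$ is a fixed $k$-set, and ${\sf P}^*$ is the probability conditioned on $K$ being acyclic. Put
$$
 \Lambda=(ew\rho)^ke^{1/w}\leq e^{2k},\qquad h=\left\lceil 2\sqrt{k/w}\,\right\rceil=O\left(k/\sqrt{\ln d}\right).
$$
Since $a_k\geq\rho^{-k}$, it follows from~(\ref{forest}) and~(\ref{poisson}) that
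\begin{equation}
 {\sf P}^*(\xi\in\mathcal{B})\leq\Lambda\,{\sf P}(\eta\in\mathcal{B}).
\label{compare}
\end{equation}
Say that $K$ is {\it joined} if there is an arc between every two disjoint $h$-subsets of $K$.

\begin{claim}
${\sf P}^*(K\text{ is joined})\to 1$.
\label{cl_joined}
\end{claim}

{\it Proof.} Fix two disjoint $h$-subsets. The probability that $K$ is acyclic with forest $F$ and that there is no arc between these subsets is at most $q^{{k\choose 2}}w^{k-\xi_0}y^{h^2}$. Summing over $F$ by~(\ref{poisson}), and then over the subsets, we bound the conditional probability of failure by $3^k\Lambda e^{-wh^2}\leq(3/e^2)^k$.$\quad\Box$

\subsection{Bounding the second moment}

Put
$$
 m_0=\left\lceil\frac{4\ln\ln d}{\lambda}\right\rceil=\Theta\left(\frac{k\ln\ln d}{\ln d}\right).
$$
Two $k$-sets $K,K'$ are {\it close} if $1\leq|K\setminus K'|\leq m_0$. Let $Y_k$ be the number of ordered pairs of acyclic $k$-sets that are neither equal nor close.

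\begin{claim}
For large $n$, ${\sf E}Y_k\leq 2\exp(kd^{-1/3})({\sf E}X_k)^2$. If $k^2=o(n)$, then ${\sf E}Y_k\leq(1+o(1))({\sf E}X_k)^2$.
\label{cl_far}
\end{claim}

{\it Proof.} Let $|K\cap K'|=\ell$. Let $\mathcal{A}$ be the event that $K'$ is acyclic after the arcs inside $K\cap K'$ are erased. It is independent of the digraph on $K$. If $\mathcal{A}$ holds, fix a topological order witnessing it. With probability $q^{{\ell\choose 2}}$, no erased arc goes backward in this order. Hence $A_k\geq{\sf P}(\mathcal{A})q^{{\ell\choose 2}}$, and $K,K'$ are both acyclic with probability at most $A_k^2q^{-{\ell\choose 2}}$. Thus
$$
 \frac{{\sf E}Y_k}{({\sf E}X_k)^2}\leq\sum_{\ell=0}^{k-m_0}G_{\ell},\qquad G_{\ell}=\frac{{k\choose\ell}{n-k\choose k-\ell}}{{n\choose k}}q^{-{\ell\choose 2}}\leq\frac{1}{\ell!}\left(\frac{k^2e^{\lambda\ell/2}}{n}\right)^{\ell}.
$$
For $\ell\geq 1$, we have $G_{\ell}\leq\gamma(\ell)^{\ell}$, where $\gamma(\ell)=ek^2e^{\lambda\ell/2}/(\ell n)$. If $k/2\leq\ell\leq k-m_0$, then
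$$
 \gamma(\ell)=O\left(\frac{k}{n}\,d\,e^{-\lambda m_0/2}\right)=O\left(\frac{1}{\ln d}\right),
$$
so these terms contribute $o(1)$. The terms with $\ell<k/2$ contribute at most $\exp(k^2e^{\lambda k/4}/n)=\exp(O(kd^{-1/2}\ln d))$. This proves the first bound.

If $k^2=o(n)$, then also $\gamma(1)=o(1)$. Since $\gamma$ is log-convex, $\gamma(\ell)=o(1)$ uniformly on $[1,k-m_0]$. As $G_0\leq 1$, the second bound follows.$\quad\Box$

\section{Maximum acyclic sets for $p\geq n^{-1/2+\varepsilon}$}
\label{dense}

In this section, $\ln d=\Theta(\ln n)$, and $k^2=o(n)$ for admissible $k$.

\subsection{Upper bound}

By~(\ref{expectation}) and Claim~\ref{cl_a}, ${\sf E}X_{k+1}/{\sf E}X_k\leq nq^k=O(n^{-2\varepsilon})$ for admissible $k$. Since ${\sf E}X_{k_0+1}<\ln n$, we get ${\sf E}X_{k_0+2}\to 0$. Subsets of acyclic sets are acyclic, so a.a.s. $\mas(D(n,p))\leq k_0+1$.

For constant $p$, formula~(\ref{exp_const}) reads $\ln{\sf E}X_k=\frac{\lambda k}{2}(f(n)-k+o(1))$. Hence ${\sf E}X_k\to 0$ for $k=\lfloor f(n)+\delta\rfloor+1$, which gives the upper bound in Theorem~\ref{th_const}.

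\subsection{Lower bound}

We have ${\sf E}X_k\to\infty$ for $k=k_0$ and, when $p$ is constant, for $k=\lfloor f(n)-\delta\rfloor$. So both theorems will follow once we show that, for admissible $k$,
\begin{equation}
 {\sf E}X_k\to\infty\quad\text{implies}\quad{\sf P}(X_k>0)\to 1.
\label{goal}
\end{equation}
To this end, we prove that a typical acyclic $k$-set is not close to any other.

\subsubsection{Directed paths}

A vertex $x$ {\it reaches} $z$ if there is a directed path from $x$ to $z$, possibly of length 0. Two vertices are {\it incomparable} if neither reaches the other. We start with a deterministic fact.

\begin{claim}
Let $G$ be a digraph on a linearly ordered set of $N\geq 2$ vertices, and let $1\leq t\leq N$. Suppose that there is an arc from $U$ to $W$ whenever $|U|=|W|=t$ and all of $U$ precedes all of $W$. Then there are $O(N\sqrt{Nt}+Nt\ln N)$ pairs $x<z$ such that $x$ does not reach $z$. In particular, there are $o(N^2)$ such pairs if $t\ln N=o(N)$.
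\label{cl_halving}
\end{claim}

{\it Proof.} Put $r=\lceil\log_2t\rceil$. We first show that every $t$-set $U$ contains a vertex that reaches all but at most $3tr+t$ of the vertices that come after $U$. We may assume that there are at least $3tr$ such vertices. Let $I_0=U$, and let $I_1,\ldots,I_r$ be the consecutive intervals of $3t$ vertices that follow the last vertex of $U$.

We construct sets $U_j\subseteq U$ of size at most $2^{r-j}$ such that at least $t$ vertices of $I_j$ can be reached from $U_j$. Take $U_0=U$. By the assumption, any $t$ vertices of $I_j$ send arcs to all but fewer than $t$ vertices of $I_{j+1}$. So more than $2t$ vertices of $I_{j+1}$ can be reached from $U_j$, and one of the two halves of $U_j$ serves as $U_{j+1}$. The single vertex of $U_r$ reaches $t$ vertices of $I_r$, and hence all but fewer than $t$ of the vertices after $I_r$, as required.

Now split the vertex set into $\lceil N/L\rceil$ intervals of length at most $L=\lceil\sqrt{Nt}\rceil$. By the above, each interval contains fewer than $t$ vertices that fail to reach more than $L+3tr+t$ later vertices. So the number of pairs in question is at most $N(t\lceil N/L\rceil+L+3tr+t)$.$\quad\Box$

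\begin{claim}
Fix $\beta>0$. With ${\sf P}^*$-probability $1-o(1)$, for every $R\subset K$ with $|R|\leq 2m_0$, the digraph induced on $K\setminus R$ has at most $\beta^2k^2$ incomparable pairs.
\label{cl_reach}
\end{claim}

{\it Proof.} We use the order $x_1,\ldots,x_k$ from Section~\ref{encoding} and distinguish two ranges of $p$.

Let $p\geq\exp(-(\ln n)^{1/3})$. Then $\ln k=O((\ln n)^{1/3})$, so $h\ln k=o(k)$. If $K$ is joined, Claim~\ref{cl_halving} applies to every $K\setminus R$ with $t=h$. The statement follows from Claim~\ref{cl_joined}.

Let $p<\exp(-(\ln n)^{1/3})$. Here we apply Claim~\ref{cl_halving} to pieces of the forest in place of single vertices. Now $k$ exceeds every fixed power of $\ln n$, and Claim~\ref{cl_a} gives
\begin{equation}
 \ln\Lambda=O(kw^{1/3})+1/w=O(k/\ln n).
\label{Lambda_small}
\end{equation}
Fix an integer $T\geq 5/\beta^2$ and put
$$
 u=\left\lceil(\ln n)^{1/8}\right\rceil,\qquad s=u^4,\qquad t=\left\lceil\frac{k}{s\sqrt{u}\ln n}\right\rceil.
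$$
Split $x_1,\ldots,x_k$ into $T$ consecutive {\it segments} whose lengths differ by at most 1. In each segment, mark $\lfloor k/(3Ts)\rfloor$ disjoint {\it blocks} of $2s$ consecutive positions. For a block $x_{j+1},\ldots,x_{j+2s}$, set
$$
 \sigma_i=(\xi_{j+1}-1)+\ldots+(\xi_{j+i}-1),\quad 0\leq i\leq 2s.
$$
The block is {\it good} if $\xi_{j+1},\ldots,\xi_{j+2s}\leq u$ and $\sigma_i\geq 2u^2$ for all $s\leq i\leq 2s$.\\

{\it Good blocks are plentiful.} Replace $\xi$ by $\eta$. The first condition then fails with probability at most $2s/u!=o(1)$. Since $2u^2=2\sqrt{s}$, Donsker's theorem shows that the probability of the second condition tends to a positive constant. Different blocks are independent. By the Chernoff bound, there is $c=c(T)>0$ such that, with probability at least $1-e^{-ck/s}$, every segment contains at least $2ck/s$ good blocks. Since $s=o(\ln n)$, it follows from~(\ref{compare}) and~(\ref{Lambda_small}) that the same holds for $\xi$ with ${\sf P}^*$-probability $1-o(1)$.\\

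{\it Inputs and outputs.} The number $\sigma_i$ is the change in the size of the stack over the first $i$ steps of the block. Therefore, if $\sigma_i\geq\sigma_{a-1}$ for all $a\leq i\leq 2s$, the vertices lying below $x_{j+a}$ in the stack are not touched until the end of the block. In this case, all vertices of the block after $x_{j+a}$ are its descendants in $F$.

In a good block, for $r=0,\ldots,u$, let $i_r-1$ be the last index $i$ with $\sigma_i\leq ru$. Then $i_r\leq s$. Also $\sigma_{i_r}\leq(r+1)u$, so $i_0<i_1<\ldots<i_u$. By the previous paragraph, each $x_{j+i_r}$ is an ancestor of all later vertices of the block. Call $x_{j+i_1},\ldots,x_{j+i_u}$ the {\it inputs} of the block, and call its last $s$ vertices the {\it outputs}. Every input reaches every output by a path inside the block. Moreover, the inputs are proper descendants of $x_{j+i_0}$, so their parents lie in the block.\\

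{\it The digraph of blocks.} For good blocks $B$ and $B'$, with $B$ before $B'$, draw an arc $B\to B'$ if some output of $B$ sends an arc to some input of $B'$. All the $su$ pairs involved are free. Given $F$, the probability that there are $t$ good blocks sending no arc to some $t$ later good blocks is thus at most
$$
 \left(\frac{ek}{st}\right)^{2t}e^{-wsut^2}=\exp\left[t\left(O(\ln\ln n)-\Omega(\sqrt{u})\right)\right]=o(1).
$$

Assume from now on that there are no such blocks, that every segment contains at least $2ck/s$ good blocks, and that $K$ is joined. Take any $R$ with $|R|\leq 2m_0=o(k/s)$ and discard the blocks that meet $R$. At least $ck/s$ good blocks remain in each segment. Since $t\ln k=o(k/s)$, Claim~\ref{cl_halving} shows that $B$ reaches $B'$ through remaining blocks for all but $o(k^2/s^2)$ pairs $B<B'$ of remaining blocks.

Fix $1\leq i\leq T-4$. By averaging, some remaining block of segment $i+2$ is reached from at least $ck/(2s)$ remaining blocks of segment $i+1$, and reaches at least $ck/(2s)$ remaining blocks of segment $i+3$. Let $U$ be the set of inputs of the former blocks, and let $W$ be the set of outputs of the latter. Every vertex of $U$ reaches every vertex of $W$ inside $K\setminus R$. Furthermore,
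$$
 |U|\geq\frac{ck}{2u^3}\geq h,\qquad |W|\geq\frac{ck}{2}\geq h,
$$
because $h=O(k/u^4)$. As $K$ is joined, fewer than $h$ vertices of segment $i$ send no arc to $U$, and fewer than $h$ vertices of segments $i+4,\ldots,T$ receive no arc from $W$. So at most $2hk$ incomparable pairs of $K\setminus R$ have one vertex in segment $i$ and the other in segments $i+4,\ldots,T$. In total, the number of incomparable pairs is at most $2Thk+4k\lceil k/T\rceil\leq\beta^2k^2$ for large $n$.$\quad\Box$

\subsubsection{Adding one vertex}

Condition on the digraph induced on $K$, and assume that it is acyclic. For $R\subset K$ and $v\notin K$, let $\mathcal{E}_R(v)$ be the event that $(K\setminus R)\cup\{v\}$ is acyclic. These events increase with $R$, and they are independent for different $v$. Let $g(R)$ be the conditional probability of $\mathcal{E}_R(v)$; it does not depend on $v$.

\begin{claim}
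With ${\sf P}^*$-probability $1-o(1)$, $g(R)\leq n^{-1-\varepsilon}$ for all $R\subset K$ with $|R|\leq 2m_0$.
\label{cl_extend}
\end{claim}

{\it Proof.} Let $S=K\setminus R$, partially ordered by reachability inside $S$. Suppose that $S\cup\{v\}$ is acyclic. Let $I$ be the set of vertices of $S$ that reach $v$ in $S\cup\{v\}$, and let $M$ be the set of vertices of $I$ that reach no other vertex of $I$. Then $M$ is an antichain, and it determines $I$, which consists of the vertices that reach $M$. Every vertex of $M$ sends an arc to $v$, there is no arc from $v$ to $I$, and there is no arc from $S\setminus I$ to $v$. For a given $M$, this has probability $q^{|S|}w^{|M|}$. Hence
$$
 g(R)\leq q^{|S|}\sum_{M}w^{|M|},
$$
where the sum is over all antichains of $S$, including the empty one.

If $S$ has at most $\beta^2k^2$ incomparable pairs, then at most $2\beta k$ vertices are incomparable with more than $\beta k$ others. An antichain either consists of such vertices only, or contains a vertex that is incomparable with at most $\beta k$ others. Therefore,
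$$
 g(R)\leq q^{k-2m_0}\left[(1+w)^{2\beta k}+kw(1+w)^{\beta k}\right]\leq d^{-2+O(\beta)+o(1)}.
$$
For a small enough $\beta$, this is at most $d^{-2+\varepsilon}\leq n^{-1-\varepsilon}$. It remains to apply Claim~\ref{cl_reach}.$\quad\Box$

\subsubsection{Close sets}

Call an acyclic $k$-set {\it isolated} if no acyclic $k$-set is close to it.

\begin{claim}
${\sf P}^*(K\text{ is isolated})\to 1$.
\label{cl_isolated}
\end{claim}

{\it Proof.} Fix a digraph on $K$ that satisfies the conclusion of Claim~\ref{cl_extend}. Put $\theta=n^{-1-\varepsilon}/m_0$, and choose $R_0$ that maximises $g(R)-\theta|R|$ over all $R\subset K$ with $|R|\leq 2m_0$. The maximum is at least $g(\varnothing)\geq 0$, so $|R_0|\leq m_0$. If $|R|\leq m_0$, we may compare $R_0$ with $R\cup R_0$ and obtain
$$
 {\sf P}\left(\mathcal{E}_R(v)\setminus\mathcal{E}_{R_0}(v)\right)\leq g(R\cup R_0)-g(R_0)\leq\theta|R|.
$$

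The probability that $\mathcal{E}_{R_0}(v)$ holds for some $v\notin K$ is at most $n^{-\varepsilon}$. Suppose that it holds for no $v$, and that an acyclic set $K'$ is close to $K$. Let $R=K\setminus K'$ and $m=|R|$. Then all $m$ vertices of $K'\setminus K$ satisfy $\mathcal{E}_R(v)\setminus\mathcal{E}_{R_0}(v)$. So $K$ fails to be isolated with probability at most
$$
 n^{-\varepsilon}+\sum_{m=1}^{m_0}{k\choose m}{n\choose m}(\theta m)^m\leq n^{-\varepsilon}+\sum_{m=1}^{\infty}\frac{(ekn\theta)^m}{m!}.
$$
This tends to 0, since $kn\theta=O(n^{-\varepsilon}\ln n)$.$\quad\Box$\\

Let $Z$ be the number of isolated acyclic $k$-sets. By Claim~\ref{cl_isolated}, ${\sf E}Z\sim{\sf E}X_k$. No two isolated sets are close, so $Z^2\leq Z+Y_k$. If ${\sf E}X_k\to\infty$, then Claim~\ref{cl_far} gives
$$
 {\sf P}(X_k>0)\geq\frac{({\sf E}Z)^2}{{\sf E}Z^2}\geq\frac{({\sf E}Z)^2}{{\sf E}Z+(1+o(1))({\sf E}X_k)^2}\to 1.
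$$
This proves~(\ref{goal}), and with it Theorems~\ref{th_const} and~\ref{th_two}.

\section{Maximum acyclic sets for $p\to 0$}
\label{sparse}

\subsection{Upper bound}

By~(\ref{exp_sparse}), $k_0=\frac{2}{\lambda}(\ln d+1+o(1))$. By the same formula and Markov's inequality, for every $\delta>0$, a.a.s. $\mas(D(n,p))\leq\frac{2}{\lambda}(\ln d+1+\delta)$.

Let us prove the second part of Theorem~\ref{th_sparse}. Its assumption means that $n/d^2\gg\ln n$. Put $j=n/(300d^2\ln d)=o(1/\lambda)$, and consider the integers $k$ such that
\begin{equation}
 k_0-j\leq k\leq\frac{2}{\lambda}(\ln d+2).
\label{window}
\end{equation}
A vertex that sends no arc to an acyclic set can be added to it. In particular, $A_{k+1}\geq q^kA_k$. In the range~(\ref{window}), $q^k\geq e^{-4}d^{-2}$, and so
$$
 {\sf E}X_k\leq\frac{k+1}{(n-k)q^k}\,{\sf E}X_{k+1}\leq d^2\,{\sf E}X_{k+1}.
$$
Since ${\sf E}X_k<\ln n$ for $k>k_0$, we get ${\sf E}X_k\leq d^{2j+2}\ln n$ throughout the range. The expected number of acyclic $k$-sets that are maximal under inclusion is therefore at most
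$$
 (1-q^k)^{n-k}\,{\sf E}X_k\leq e^{-n/(60d^2)}d^{2j+2}\ln n\leq n^3e^{-n/(100d^2)}=o(1/n).
$$
A largest acyclic set is maximal. So a.a.s. $\mas(D(n,p))$ does not lie in the range~(\ref{window}), and hence it is less than $k_0-j$.

\subsection{Lower bound}

For $p\geq n^{-1/3}$, the lower bound follows from Theorem~\ref{th_two}, so let $p<n^{-1/3}$. Fix $\delta>0$ and put $k=\lfloor\frac{2}{\lambda}(\ln d+1-\delta)\rfloor$. For large $n$, we have $k\geq n^{1/3}$ and, by~(\ref{exp_sparse}), ${\sf E}X_k\geq e^{\delta k/2}$. A rough bound on the number of close sets is now enough.

\begin{claim}
Condition on any digraph on $K$ for which $K$ is acyclic and joined. Then the expected number of acyclic sets close to $K$ is at most $e^{o(k)}$, uniformly over such digraphs.
\label{cl_close}
\end{claim}

{\it Proof.} Let $K'$ be acyclic and close to $K$. Put $S=K\cap K'$, $V=K'\setminus K$ and $m=|V|$. Cut a topological order of $K'$ into three intervals that divide $S$ as equally as possible. This gives partitions $S=S_1\sqcup S_2\sqcup S_3$ and $V=V_1\sqcup V_2\sqcup V_3$.

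Let $J$ be $S_1$ or $S_1\cup S_2$, and let $J'$ consist of the first $|J|$ vertices of $S$ in the order $x_1,\ldots,x_k$. No arc goes from $S\setminus J$ to $J$, or from $S\setminus J'$ to $J'$. So there is no arc between $J\setminus J'$ and $J'\setminus J$. These two sets have the same size, which must be less than $h$ because $K$ is joined. Since $m_0=o(k)$ and $h=o(k)$, there are only $e^{o(k)}$ possible triples $(S_1,S_2,S_3)$.

For a given $m\leq m_0$, the number of triples $(V_1,V_2,V_3)$ is at most
$$
 3^m{n\choose m}\leq\left(\frac{n}{k}\right)^m\left(\frac{3ek}{m}\right)^m\leq d^me^{o(k)}.
$$
Fix both triples. For every $v\in V_i$ and $x\in S\setminus S_i$, one specified arc between $v$ and $x$ has to be absent. For large $n$, there are at least $0.6km$ such pairs, so this has probability at most $q^{0.6km}\leq d^{-m}$. Summing over the triples and over $m$ completes the proof.$\quad\Box$\\

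Let $Z$ now be the number of joined acyclic $k$-sets. By Claim~\ref{cl_joined}, ${\sf E}Z\sim{\sf E}X_k\geq e^{\delta k/2}$. By Claim~\ref{cl_close}, ${\sf E}Z^2\leq e^{o(k)}{\sf E}Z+{\sf E}Y_k$. Thus, by Claim~\ref{cl_far}, for large $n$,
\begin{equation}
 {\sf P}(\mas(D(n,p))\geq k)\geq\frac{({\sf E}Z)^2}{{\sf E}Z^2}\geq\frac{1}{3}\exp(-kd^{-1/3}).
\label{rough}
\end{equation}

We use Talagrand's inequality in the following form~\cite[Theorem 7.7.1]{AS}. Let $X$ be a function of independent coordinates that changes by at most 1 when one coordinate changes. Suppose that, for every $k$, whenever $X\geq k$ holds, this can be certified by the values of at most $k$ coordinates. Then
$$
 {\sf P}(X\leq k-\tau\sqrt{k})\,{\sf P}(X\geq k)\leq e^{-\tau^2/4}\quad\text{for all }\tau>0.
$$

Take $X=\mas(D(n,p))$, and let the $i$th coordinate record the arcs between $i$ and $\{1,\ldots,i-1\}$. Changing this coordinate affects only the arcs at $i$, and an acyclic $k$-set is certified by the coordinates of its vertices. So both assumptions hold. With $\tau=\sqrt{k}/\ln^2d$, we get from~(\ref{rough}) that
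$$
 {\sf P}\left(\mas(D(n,p))\leq k-\frac{k}{\ln^2d}\right)\leq 3\exp\left[\frac{k}{d^{1/3}}-\frac{k}{4\ln^4d}\right]\to 0.
$$
Since $k/\ln^2d=o(1/\lambda)$ and $\delta$ is arbitrary, Theorem~\ref{th_sparse} follows.

\end{document}
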